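\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{array}
\usepackage{fullpage}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\makeatletter
\let\c@table\c@equation
\makeatother

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\T}{{\mathbb{T}}}
\renewcommand{\SS}{{\mathbb{S}}}
\newcommand{\algt}{\mathfrak{t}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\begin{document}

\title{The fundamental groups of almost complex torus manifolds}
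\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{almost complex manifold, torus manifold, orbit space, orbifold, fundamental group, equivariant formality}
\subjclass[2020]{Primary: 57S12; Secondary: 32Q60, 57R18, 57M05}

\begin{abstract}
An almost complex torus manifold is a closed almost complex manifold of dimension $2n$ with an effective action of an $n$-torus that has a fixed point. If the almost complex structure is integrable, then the manifold is a toric variety and is simply connected. We determine, in every dimension, which fundamental groups occur without integrability. They are the free products of cyclic groups in dimension $4$, the fundamental groups of compact orientable $3$-orbifolds in dimension $6$, and all finitely presented groups in each dimension $2n\geq 8$. Each of these groups occurs together with the fixed point data of $\C P^n$. We conclude with simply connected examples that are neither locally standard nor equivariantly formal.
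\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\renewcommand{\arraystretch}{1.2}

\section*{Introduction}

A torus action of half the dimension of a manifold becomes very rigid when it preserves an integrable geometric structure. By Delzant's theorem \cite{delzant}, a closed symplectic manifold with such a Hamiltonian action is a smooth toric variety. Ishida and Karshon \cite{ishida-karshon} reached the same conclusion for a compact complex manifold on which the torus acts holomorphically with a fixed point. In both cases the manifold is simply connected. In this paper, we ask what remains of that conclusion when the torus preserves only an almost complex structure. The fixed point data of such actions are known to be quite restricted. Masuda encoded them in multi-fans \cite{masuda}, and Jang showed that there are at least $n+1$ fixed points in dimension $2n$ \cite{jang-graphs}. When there are exactly $n+1$, the weights are those of a linear action on $\C P^n$ \cite{jang-petrie}.

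We first compute the fundamental group from the orbit space and the finite stabilizers (Proposition~\ref{prop:pi1}). We do not assume that the action is locally standard. In dimensions $4$ and $6$, the complex slice representations are few enough that this computation restricts the group. We then show that there are no further restrictions. The main idea is to build almost complex manifolds without fixed points over a given orbifold, and to attach them along a free orbit, an operation that never obstructs an invariant almost complex structure (Lemma~\ref{le:sum}). The outcome is a complete classification (Theorem~\ref{thm:main}): \emph{the fundamental groups of almost complex torus manifolds of dimension $2n$ are exactly the fundamental groups of compact orientable $n$-orbifolds with non-empty boundary.} For example, a finite group occurs in dimension $6$ if and only if it is a subgroup of $SO(4)$ (Corollary~\ref{cor:finite}). The same construction shows that, in dimension at least $6$, a simply connected almost complex torus manifold with $n+1$ fixed points may have arbitrarily large total Betti number (Theorem~\ref{thm:nonformal}).

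The closest earlier results concern smooth actions with no additional structure. Orlik and Raymond \cite{orlik-raymond} and Pao \cite{pao} classified smooth $\T^2$ actions on $4$-manifolds, and the restriction on the group in dimension $4$ follows from their work. For locally standard actions with a fixed point, the fundamental group is known to be that of the orbit space; see Yoshida \cite{yoshida} and Wiemeler \cite{wiemeler}. Changing a torus manifold by a connected sum in the interior of its orbit space is also a known device, used in \cite{wiemeler}. Kustarev \cite{kustarev} constructed invariant almost complex structures on quasitoric manifolds by obstruction theory over the orbit space, and our gluing lemma is a simple argument of that kind. To our knowledge, the classification in dimension $6$ and the almost complex realization of all the groups are new. Our classification is one of fundamental groups; we do not classify the manifolds themselves.

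In Section~\ref{sec:background}, we fix notation and describe the groups in question. We compute the fundamental group and derive the restrictions on it in Section~\ref{sec:pi1}. Section~\ref{sec:blocks} contains the building blocks, which we assemble in Section~\ref{sec:assembling}.

\section{Torus manifolds and orbifolds}\label{sec:background}

Manifolds and actions are smooth unless we say otherwise. We write $\T=\T^n=(\SS^1)^n$, with Lie algebra $\algt$. The normal closure of a set $S$ in a group is denoted by $\ncl{S}$.

\subsection{Almost complex torus manifolds.}
We will need to work with actions that have no fixed points, so we distinguish two notions.

\begin{definition}
An {\bf almost complex $\T$-manifold} is a closed connected manifold $M$ of dimension $2n$ with an effective action of $\T=\T^n$ and a $\T$-invariant almost complex structure. It is an {\bf almost complex torus manifold} if the action has a fixed point.
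\end{definition}

The action is {\bf locally standard} if it is locally modeled on the coordinatewise action of $\T$ on $\C^n$, up to automorphisms of $\T$. In that case all stabilizers are connected. The general local model is as follows.

\begin{lemma}\label{le:slice}
Let $x$ be a point of an almost complex $\T$-manifold $M$, with stabilizer $H$ of dimension $d$. Then the orbit of $x$ has a neighborhood equivariantly diffeomorphic to
$$
\T\times_H\left(\C^m\times\R^{n+d-2m}\right), \qquad d\leq m\leq \tfrac12(n+d).
$$
Here $H$ acts trivially on the second factor. It acts on $\C^m$ through an embedding $H\subseteq(\SS^1)^m$, and non-trivially on each coordinate.
\end{lemma}

\begin{proof}
We use the slice theorem \cite[Chapter VI]{bredon}. The slice has dimension $n+d$. Since $\T$ is abelian, $H$ acts trivially on the tangent space to the orbit, so the slice contains all the non-trivial summands of $T_xM$. As $T_xM$ is a complex representation of $H$, these add up to a sum $\C^m$ of non-trivial characters. An element of $H$ that acts trivially on $T_xM$ acts trivially on $M$, because it is an isometry of an invariant metric and $M$ is connected. Hence $H$ embeds in $(\SS^1)^m$.
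\end{proof}

An {\bf isotropy submanifold} is a connected component of the fixed set $M^H$ of a non-trivial closed subgroup $H\subseteq \T$. There are finitely many of these. Each is a closed invariant almost complex submanifold, so it has positive even codimension. Their union is the complement of the set $M^\circ$ on which $\T$ acts freely. We write
$$
Q=M/\T \quad\mbox{and}\quad Q^\circ=M^\circ/\T .
$$
Then $Q^\circ$ is a connected orientable $n$-manifold, and $M^\circ\to Q^\circ$ is a principal $\T$-bundle.

\subsection{Orbifolds.}
Our orbifolds are smooth and effective, and may have boundary; see \cite[Chapter 2]{BMP}. The singular set of a connected orientable orbifold $O$ has codimension at least $2$. Each stratum of codimension $2$ has a cyclic local group, say of order $k_i$, and a {\bf meridian} $\mu_i$, which is a small loop around the stratum in the underlying space. If $O_{\mathrm{reg}}$ is the regular part, then
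\begin{equation}\label{eq:orb}
\pi_1^{\orb}(O)=\pi_1(O_{\mathrm{reg}})\big/\ncl{\mu_i^{k_i}} .
\end{equation}

\begin{definition}
We denote by $\OO_n$ the class of groups isomorphic to $\pi_1^{\orb}(O)$ for some compact connected orientable $n$-orbifold $O$ with non-empty boundary.
\end{definition}

In dimension $3$, it is enough to use orbifolds whose local groups are cyclic.

\begin{definition}
A {\bf weighted tangle} $(B,L,k)$ consists of a compact connected orientable $3$-manifold $B$, possibly with boundary, a properly embedded compact $1$-manifold $L\subset B$, possibly empty, and a positive integer $k_c$ for each component $c$ of $L$. Its {\bf group} is
$$
\pi(B,L,k)=\pi_1(B\setminus L)\big/\ncl{\mu_c^{k_c}},
$$
where $\mu_c$ is a meridian of $c$.
\end{definition}

A weighted tangle is an orbifold with local group $\Z/k_c\Z$ along $c$, and $\pi(B,L,k)$ is its fundamental group. The following descriptions of $\OO_n$ are standard.

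\begin{lemma}\label{le:On}
The class $\OO_1$ contains only the trivial group. In higher dimensions, we have the following.
\begin{enumerate}
\item The class $\OO_2$ consists of the free products of finitely many cyclic groups, finite or infinite.
\item The class $\OO_3$ consists of the fundamental groups of all compact connected orientable $3$-orbifolds. These are the same as the groups of weighted tangles.
\item For $n\geq4$, the class $\OO_n$ consists of all finitely presented groups. Each of them is the fundamental group of a compact connected parallelizable $n$-manifold with non-empty boundary.
\end{enumerate}
\end{lemma}

\begin{proof}
The only orbifold for $n=1$ is an interval. Next, take a compact orientable surface of genus $g$ with $b\geq1$ boundary circles, and remove $s$ interior points. Its fundamental group is free on the $s$ meridians and $2g+b-1$ further loops. If the points are cone points of orders $k_1,\dots,k_s$, the orbifold group is therefore
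\begin{equation}\label{eq:surface}
F_{2g+b-1} * \Z/k_1\Z *\cdots * \Z/k_s\Z,
\end{equation}
where $F_r$ is free of rank $r$. This proves (1).

The underlying space of a compact orientable $3$-orbifold is a manifold, and the singular set is a properly embedded graph whose interior vertices are trivalent. We remove a small open ball around each interior vertex and around one regular point. This changes neither the fundamental group of the regular part nor the relations in \eqref{eq:orb}. What remains is a weighted tangle with non-empty boundary, which proves (2).

The group of a compact orientable orbifold is the quotient of the fundamental group of its oriented orthonormal frame bundle, a compact manifold, by the image of $\pi_1(SO(n))$. It is thus finitely presented. Conversely, given a finite presentation, attach an orientable $1$-handle to $D^4$ for each generator, and trivialize the tangent bundle of the result. Represent the relators by disjoint embedded circles in the boundary, and attach $2$-handles along them. The map $\pi_1(SO(2))\to\pi_1(SO(4))$ is onto, so we may choose the framings so that the trivialization extends over the $2$-handles. To finish, we multiply by $D^{n-4}$ and round the corners.
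\end{proof}

\section{The fundamental group of an almost complex torus manifold}\label{sec:pi1}

Let $M$ be an almost complex $\T$-manifold, and let $Z$ be an isotropy submanifold of codimension $2$. The subgroup $H_Z$ that fixes $Z$ pointwise acts faithfully on the normal complex line. It is therefore either a circle or a cyclic group of some order $k_Z\geq2$. In the second case we call $Z$ {\bf exceptional}. Let $Z^\circ\subseteq Z$ be the set of points with stabilizer exactly $H_Z$. Every other point of $Z$ lies in an isotropy submanifold properly contained in $Z$, so $Z^\circ$ is open, dense and connected in $Z$.

If $Z$ is exceptional, then $Q$ is modeled on $(\C/H_Z)\times\R^{n-2}$ near the image of a point of $Z^\circ$. We let $\mu_Z\in\pi_1(Q^\circ)$ be a loop going once around the origin in $\C/H_Z$. It is well defined up to conjugation and inversion, and we set
\begin{equation}\label{eq:G}
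G(M)=\pi_1(Q^\circ)\big/\ncl{\mu_Z^{k_Z}\ :\ Z\mbox{ exceptional}}.
\end{equation}
The next proposition is proved by the usual general position argument for orbit spaces.

\begin{proposition}\label{prop:pi1}
If $M$ is an almost complex torus manifold, then $\pi_1(M)\cong G(M)$.
\end{proposition}

\begin{proof}
Let $M'$ be the complement of the isotropy submanifolds of codimension at least $4$. By transversality, $\pi_1(M')\cong\pi_1(M)$. The set $M'\setminus M^\circ$ is the disjoint union of the $Z^\circ$, and these are connected submanifolds of codimension $2$, closed in $M'$. By the Seifert--van Kampen theorem,
$$
\pi_1(M)\cong\pi_1(M^\circ)\big/\ncl{\nu_Z},
$$
where $\nu_Z$ is the boundary of a small normal disc to $Z^\circ$.

A path from a point $x\in M^\circ$ to a fixed point gives a null-homotopy in $M$ of the orbit map $t\mapsto t\cdot x$. Thus the image of $\pi_1(\T)$ in $\pi_1(M^\circ)$ dies in $\pi_1(M)$. The exact sequence
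$$
\pi_1(\T)\longrightarrow\pi_1(M^\circ)\longrightarrow\pi_1(Q^\circ)\longrightarrow 1
$$
now shows that $\pi_1(M)$ is the quotient of $\pi_1(Q^\circ)$ by the normal closure of the images of the $\nu_Z$. If $H_Z$ is a circle, we may take $\nu_Z$ to be an $H_Z$-orbit, and its image is constant. If $Z$ is exceptional, then $\nu_Z$ covers $\mu_Z$ with degree $k_Z$. These are the relations in \eqref{eq:G}.
\end{proof}

For $n\leq3$, we can describe $Q$ completely. The inequalities in Lemma~\ref{le:slice} leave only the cases in Table~\ref{table:slices}.

\begin{table}[h]
\begin{tabular}{c|c|c|c}
$(d,m)$ & $n$ & $H$ & local model for $Q$\\ \hline
$(d,d)$ & $1,2,3$ & $(\SS^1)^d$ & $[0,\infty)^d\times\R^{n-d}$\\ \hline
$(0,1)$ & $2,3$ & $\Z/k\Z$ & $(\C/H)\times\R^{n-2}$\\ \hline
$(1,2)$ & $3$ & one-dimensional in $(\SS^1)^2$ & $\C^2/H$\\ \hline
\end{tabular}\vskip 0.1in
\caption{The local models in dimension at most $6$. Only the first row occurs for a locally standard action.}\label{table:slices}
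\end{table}

\begin{proposition}\label{prop:dim4}
Let $M$ be an almost complex torus manifold of dimension $4$. Then $Q$ is a compact orientable surface with non-empty boundary. If it has genus $g$ and $b$ boundary circles, and the exceptional submanifolds have orders $k_1,\dots,k_s$, then $\pi_1(M)$ is the group \eqref{eq:surface}.
\end{proposition}

\begin{proof}
By Table~\ref{table:slices}, $Q$ is a compact surface, and $Q^\circ$ is its interior with one point removed for each exceptional submanifold. It is orientable because $Q^\circ$ is, and the image of a fixed point lies on its boundary. We now apply Proposition~\ref{prop:pi1}.
\end{proof}

In dimension $6$, the last row of the table allows exceptional submanifolds of different orders to meet. We show that this produces no new groups.

\begin{proposition}\label{prop:dim6}
If $M$ is an almost complex torus manifold of dimension $6$, then $\pi_1(M)$ is the group of a weighted tangle.
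\end{proposition}

\begin{proof}
We begin with the case $(d,m)=(1,2)$. The quotient $(\SS^1)^2/H$ is a circle, so $H$ is the kernel of a non-trivial character $(t_1,t_2)\mapsto t_1^at_2^b$. Only the real representation matters for the orbit space, so after conjugating coordinates we may assume that $a,b\geq0$.

Suppose that $a,b>0$, and consider the proper $H$-invariant map
$$
\Psi:\C^2\longrightarrow\R\times\C,\qquad \Psi(z_1,z_2)=\left(|z_1|^2-|z_2|^2,\ z_1^az_2^b\right).
$$
Given $(s,w)\in\R\times\C$, the equations $|z_1|^2-|z_2|^2=s$ and $|z_1|^a|z_2|^b=|w|$ have a unique solution $(|z_1|,|z_2|)$. If $w\neq0$, the fiber of $\Psi$ is therefore one $H$-orbit. If $w=0$, the fiber is the origin or a circle in a coordinate axis. This is again one orbit, because $H$ projects onto each factor of $(\SS^1)^2$. Hence $\Psi$ induces a homeomorphism $\C^2/H\cong\R\times\C$. The action is free off the line $w=0$. The stabilizer is $\Z/b\Z$ on the ray $s>0$ of that line, and $\Z/a\Z$ on the ray $s<0$.

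Suppose instead that one exponent vanishes, say $b=0$. Then $H=\Z/a\Z\times\SS^1$ with $a\geq2$, and the map $(z_1^a,|z_2|^2)$ identifies $\C^2/H$ with $\C\times[0,\infty)$. The non-free orbits in the interior form the ray $\{0\}\times(0,\infty)$, where the stabilizer is $\Z/a\Z$.

Together with Table~\ref{table:slices}, these models show that $Q$ is a compact topological $3$-manifold with boundary. Let $E$ be the closure of the set of non-free orbits in its interior. Then $E$ is a finite disjoint union of points, locally flat circles and locally flat arcs, and it meets $\partial Q$ only at endpoints of arcs. We have $Q^\circ=\mathrm{int}(Q)\setminus E$, so $Q$ is orientable and $\pi_1(Q^\circ)\cong\pi_1(Q\setminus E)$.

For each exceptional $Z$, the set $Z^\circ/\T$ is an open subset of a one-dimensional component $c$ of $E$, and $\mu_Z$ is a meridian of $c$. All meridians of $c$ agree up to conjugation and inversion. The relations in \eqref{eq:G} that come from $c$ are therefore equivalent to the single relation $\mu_c^{k_c}=1$, where $k_c$ is the greatest common divisor of the orders $k_Z$ along $c$.

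Finally, if $c$ is an arc with an endpoint in the interior of $Q$, then its meridian slides off that end and is already trivial in $\pi_1(Q\setminus E)$. Adding $c$ back to $Q\setminus E$ then leaves the fundamental group unchanged, and so does adding back an isolated point of $E$. The remaining components form a properly embedded locally flat $1$-manifold $L$. Such a pair $(Q,L)$ can be smoothed \cite{moise}, and Proposition~\ref{prop:pi1} gives $\pi_1(M)\cong\pi(Q,L,k)$.
\end{proof}

\begin{cor}\label{cor:necessary}
If $M$ is an almost complex torus manifold of dimension $2n$, then $\pi_1(M)\in\OO_n$.
\end{cor}

\begin{proof}
For $n=1$, the orbit space is an interval and $G(M)$ is trivial. For $n=2$ and $n=3$, we combine Lemma~\ref{le:On} with Propositions~\ref{prop:dim4} and \ref{prop:dim6}. For $n\geq4$, we only need that $\pi_1(M)$ is finitely presented.
\end{proof}

\section{Almost complex $\T$-manifolds without fixed points}\label{sec:blocks}

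In this section, we construct almost complex $\T$-manifolds $Y$ with prescribed group $G(Y)$. They have no fixed points, and $G(Y)$ is in general not their fundamental group. It will become part of a fundamental group in the next section, when fixed points are added.

Our first lemma turns a manifold with boundary into a closed one without changing the orbit space.

\begin{lemma}\label{le:spin}
Let $n\geq2$, and let $P$ be a compact connected manifold of dimension $2n-2$, possibly with boundary. Suppose that $K=\T^{n-2}$ acts on $P$ effectively, with finite stabilizers, and preserves an almost complex structure. Then there is an almost complex $\T$-manifold $Y(P)$ without fixed points, with orbit space $P/K$, such that
$$
G(Y(P))\cong\pi_1^{\orb}(P/K).
$$
\end{lemma}

\begin{proof}
Choose an invariant smooth function $f:P\to[0,\infty)$ that vanishes exactly on $\partial P$ and has $df\neq0$ there. We set
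$$
X=\left\{(p,w)\in P\times\C\ :\ |w|^2=f(p)\right\}\quad\mbox{and}\quad Y(P)=X\times\SS^1 .
$$
Attach an exterior collar to $P$, and extend $f$ to be negative on it. Then $X$ is a regular level set of $|w|^2-f$, so it is a closed connected manifold of dimension $2n-1$. The torus $\T=K\times\SS^1\times\SS^1$ acts on $Y(P)$: the first circle rotates $w$, and the second rotates the last factor. The action is effective, and it has no fixed points because the second circle acts freely.

The hypersurface $X$ has an invariant nowhere vanishing normal vector field. By sending the generator of the last circle to this field, we obtain an equivariant isomorphism from the tangent bundle of $Y(P)$ to the pull-back of $TP\oplus T\C$. The latter is an equivariant complex vector bundle, so $Y(P)$ has an invariant almost complex structure.

The projection to $P$ identifies $Y(P)/\T$ with $P/K$. Over $\partial P$, every stabilizer contains a circle. Over an interior point $p$, the stabilizer is $K_p$, the local group of the orientable orbifold $P/K$. Thus the free orbits form the regular part of the interior of $P/K$. The exceptional submanifolds lie over the closures of its strata of codimension $2$, and have the same orders. The groups \eqref{eq:G} and \eqref{eq:orb} therefore agree.
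\end{proof}

\noindent
In dimension $6$, we will take $P$ to be a Seifert fibration over a weighted tangle.

\begin{lemma}\label{le:seifert}
For every weighted tangle $(B,L,k)$, there is a compact connected $4$-manifold $P$ with an effective circle action with finite stabilizers and an invariant almost complex structure, whose quotient orbifold is $(B,L,k)$.
\end{lemma}

\begin{proof}
Since $B$ is orientable, the components $c$ of $L$ have tubular neighborhoods $c\times D$ with disjoint closures, where $D\subset\C$ is the open unit disc. We let $\SS^1$ act on the second factor of $(B\setminus L)\times\SS^1$, and on $U_c=c\times D\times\SS^1$ by
$$
\lambda\cdot(x,z,t)=(x,\lambda z,\lambda^{k_c}t).
$$
The stabilizers on $U_c$ are $\Z/k_c\Z$ where $z=0$, and are trivial elsewhere. The map
\begin{equation}\label{eq:glue}
(x,z,t)\longmapsto\left(\left(x,\ |z|^{1-k_c}z^{k_c}\,\overline{t}\,\right),\ \frac{z}{|z|}\right)
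\end{equation}
is an equivariant diffeomorphism from $\{z\neq0\}\subset U_c$ onto $\big(c\times(D\setminus\{0\})\big)\times\SS^1$. Its inverse sends $((x,y),s)$ to $(x,\,|y|s,\,s^{k_c}\overline{y}/|y|)$. Gluing each $U_c$ to $(B\setminus L)\times\SS^1$ by \eqref{eq:glue} gives a compact connected manifold $P$ with the required quotient. It is orientable, because the complement of a submanifold of codimension $2$ is.

We next choose a nowhere vanishing vector field $\partial_x$ on each $c$, and regard it as a vector field on $c\times D$. Compact orientable $3$-manifolds are parallelizable, so these fields define a map from the union of the closed tubes to $\R^3\setminus\{0\}$. This map is null-homotopic, since the tubes retract onto $L$. By the homotopy extension property, the fields $\partial_x$ extend to a nowhere vanishing vector field $v$ on $B$.

The invariant vector field $(v,0)$ on $(B\setminus L)\times\SS^1$ corresponds under \eqref{eq:glue} to $\partial_x$ on $U_c$. It thus extends to an invariant vector field $\widetilde v$ on $P$. At every point, $\widetilde v$ and the generator $\xi$ of the action are linearly independent. Using an invariant metric, we write
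$$
TP=\R\xi\oplus\R\widetilde v\oplus W,
$$
where $W$ is an oriented invariant plane field. We define $J$ by $J\xi=\widetilde v$ and $J\widetilde v=-\xi$, and by a positive quarter turn on $W$.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $n\geq3$ and $\Gamma\in\OO_n$. There is an almost complex $\T$-manifold $Y$ of dimension $2n$, without fixed points, such that $G(Y)\cong\Gamma$.
\end{proposition}

\begin{proof}
For $n=3$, Lemma~\ref{le:On} provides a weighted tangle with group $\Gamma$, and we take $P$ from Lemma~\ref{le:seifert}. For $n\geq4$, it provides a compact parallelizable $n$-manifold $N$ with $\pi_1(N)\cong\Gamma$, and we take $P=N\times\T^{n-2}$. The tangent bundle of this $P$ has an invariant trivialization and even rank, so it has an invariant complex structure. In both cases, we set $Y=Y(P)$.
\end{proof}

\noindent
In dimension $4$, two kinds of block will suffice.

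\begin{example}\label{ex:dim4}
Let $Y_0=Y(D^2)\cong\SS^3\times\SS^1$. Its orbit space is a disc, and it has no exceptional submanifolds.

For $k\geq2$, let $Y_k$ be the Hopf surface $(\C^2\setminus\{0\})/(z\sim2z)$. One circle acts by $\lambda\cdot(z_1,z_2)=(\lambda^kz_1,\lambda z_2)$, and the circle $\R_{>0}/\langle2\rangle$ acts by scalar multiplication. This action of $\T^2$ is effective and holomorphic, and has no fixed points. Its orbit space is a $2$-sphere. The only non-free orbit is $\{z_2=0\}$, which is exceptional of order $k$.
\end{example}

\section{Assembling almost complex torus manifolds}\label{sec:assembling}

Let $M$ and $Y$ be almost complex $\T$-manifolds of dimension $2n\geq4$, with structures $J_M$ and $J_Y$. Fix an orientation of $\T\times\R^n$, and choose equivariant embeddings of $\T\times\R^n$ into $M^\circ$ and into $Y^\circ$. After composing with a reflection of $\R^n$ if necessary, both embeddings preserve orientation. We remove $\T\times\{|x|\leq\frac12\}$ from each manifold. We then identify the two copies of $\T\times A$, where $A=\{\frac12<|x|<2\}$, by the orientation-preserving equivariant map
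$$
\phi(t,x)=(t,\iota(x)),\qquad \iota(x)=\frac{Rx}{|x|^2},
$$
where $R$ is a fixed reflection of $\R^n$. The result is a closed connected manifold $M\#_{\T}Y$ with an effective $\T$ action, the {\bf sum along a free orbit}. Its orbit space is the interior connected sum of the two orbit spaces.

The connected sum of two almost complex manifolds need not be almost complex. For the sum along a free orbit, the directions tangent to the orbit remove the obstruction.

\begin{lemma}\label{le:sum}
The manifold $M\#_{\T}Y$ has an invariant almost complex structure that agrees with $J_M$ and $J_Y$ outside $\T\times A$.
\end{lemma}

\begin{proof}
We trivialize the tangent bundle of $\T\times\R^n$ invariantly, with fiber $V=\algt\oplus\R^n$. Let $\mathcal{J}$ be the connected manifold of linear complex structures on $V$ that induce the given orientation. In the two charts, $J_M$ and $J_Y$ are smooth maps $\R^n\to\mathcal{J}$. On $A$, we must compare $J_M$ with
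$$
(\phi^*J_Y)(x)=S(x)^{-1}\,J_Y(\iota(x))\,S(x),\qquad S(x)=\mathrm{id}_{\algt}\oplus d\iota_x .
$$

The maps $J_M|_A$ and $J_Y\circ\iota$ are null-homotopic, since they factor through $\R^n$. We claim that $S:A\to GL^+(V)$ is null-homotopic too. The shell $A$ retracts onto the unit sphere $\SS^{n-1}\subset\R^n$. For a unit vector $y\in V$, let $\rho_y$ be the reflection of $V$ in $y^\perp$. For $x\in\SS^{n-1}$, we have
$$
S(x)=(\mathrm{id}_{\algt}\oplus R)\circ\rho_x .
$$
The right-hand side is defined on the whole unit sphere $\SS^{2n-1}\subset V$, in which $\SS^{n-1}$ is contractible. This proves the claim.

Thus $J_M|_A$ and $\phi^*J_Y$ are both null-homotopic, and so they are homotopic. Running a smooth homotopy in the radial direction gives a map $A\to\mathcal{J}$ that equals $J_M$ near $|x|=2$ and $\phi^*J_Y$ near $|x|=\frac12$. It defines an invariant almost complex structure on $\T\times A$ that joins the two given ones.
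\end{proof}

\begin{proposition}\label{prop:free product}
Let $M$ be an almost complex torus manifold of dimension $2n$, and let $\Gamma\in\OO_n$. There is an almost complex torus manifold $M_\Gamma$ of dimension $2n$ with
$$
\pi_1(M_\Gamma)\cong\pi_1(M)*\Gamma ,
$$
such that the fixed sets of $M$ and $M_\Gamma$ have invariant neighborhoods that are equivariantly isomorphic as almost complex manifolds.
\end{proposition}

\begin{proof}
There is nothing to prove for $n=1$. For $n\geq2$, let $Y$ be an almost complex $\T$-manifold without fixed points. By Lemma~\ref{le:sum}, $M\#_{\T}Y$ is an almost complex torus manifold that agrees with $M$ near its fixed set. It remains to choose the summands.

Let $n\geq3$, and take $Y$ from Proposition~\ref{prop:blocks}. The space of free orbits of $M\#_{\T}Y$ is the connected sum of the $n$-manifolds $M^\circ/\T$ and $Y^\circ/\T$, so its fundamental group is the free product of theirs. The exceptional submanifolds are those of $M$ together with those of $Y$, with unchanged orders and meridians. By Proposition~\ref{prop:pi1},
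$$
\pi_1(M\#_{\T}Y)\cong G(M\#_{\T}Y)\cong G(M)*G(Y)\cong\pi_1(M)*\Gamma .
$$

For $n=2$, we use the blocks of Example~\ref{ex:dim4}. A sum with $Y_0$ adds one boundary circle to the orbit space. A sum with $Y_k$, for $k\geq2$, adds one exceptional orbit of order $k$. Neither changes the genus. By Proposition~\ref{prop:dim4}, these operations add a free factor $\Z$ and a free factor $\Z/k\Z$ to the fundamental group, respectively. By Lemma~\ref{le:On}, finitely many of them add $\Gamma$.
\end{proof}

\noindent
We can now prove the classification.

\begin{theorem}\label{thm:main}
A group is the fundamental group of an almost complex torus manifold of dimension $2n$ if and only if it belongs to $\OO_n$. Explicitly, the groups that occur are the following.
\begin{center}
\begin{tabular}{c|l}
dimension & fundamental groups\\ \hline
$2$ & the trivial group\\ \hline
$4$ & free products of finitely many cyclic groups\\ \hline
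$6$ & fundamental groups of compact orientable $3$-orbifolds\\ \hline
$2n\geq8$ & all finitely presented groups\\ \hline
\end{tabular}
\end{center}
Each of them occurs for a manifold with exactly $n+1$ fixed points, whose weights are those of the standard action on $\C P^n$.
\end{theorem}

\begin{proof}
The condition is necessary by Corollary~\ref{cor:necessary}. It is sufficient by Proposition~\ref{prop:free product} with $M=\C P^n$, which also gives the last statement. The table is Lemma~\ref{le:On}.
\end{proof}

The restriction in dimension $6$ is easiest to see for finite groups. We use two consequences of geometrization. A closed simply connected $3$-manifold is diffeomorphic to $\SS^3$ (Perelman; see \cite{morgan-tian}), and a smooth action of a finite group on $\SS^3$ is conjugate to an orthogonal action \cite{dinkelbach-leeb}.

\begin{cor}\label{cor:finite}
A finite group is the fundamental group of an almost complex torus manifold of dimension $6$ if and only if it is isomorphic to a subgroup of $SO(4)$.
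\end{cor}

\begin{proof}
A finite subgroup $\Gamma\subset SO(4)$ is the fundamental group of the orientable orbifold $\SS^3/\Gamma$, so it occurs by Theorem~\ref{thm:main}.

Conversely, suppose that $\Gamma=\pi(B,L,k)$ is finite. Let $\widetilde B\to B$ be the cover branched along $L$ that is determined by $\pi_1(B\setminus L)\to\Gamma$. Then $\Gamma$ acts smoothly and effectively on the compact connected $3$-manifold $\widetilde B$, and preserves its orientation. The fundamental group of the preimage of $B\setminus L$ is generated by conjugates of the elements $\mu_c^{k_c}$. Each of these is a power of a meridian of the preimage of $L$, so $\widetilde B$ is simply connected. Its boundary therefore consists of spheres. Smooth finite group actions on $\SS^2$ are conjugate to orthogonal ones, so we may cap off the boundary equivariantly by balls. This gives an effective orientation-preserving action of $\Gamma$ on $\SS^3$, and hence an embedding in $SO(4)$.
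\end{proof}

\begin{example}
An abelian subgroup of $SO(4)$ of odd order lies in a maximal torus, so it is generated by two elements. Thus $(\Z/3\Z)^3$ first occurs in dimension $8$. The group $(\Z/3\Z)^2$ first occurs in dimension $6$, since a finite group in $\OO_2$ is cyclic.
\end{example}

We end with the simply connected case. Recall that an action is {\bf equivariantly formal} over $\Q$ if the restriction $H^*_{\T}(M;\Q)\to H^*(M;\Q)$ is onto. When the fixed points are isolated, this holds exactly when the odd rational cohomology of $M$ vanishes. In dimension $4$, a simply connected almost complex torus manifold has no exceptional orbits, by Proposition~\ref{prop:dim4}, and no odd cohomology, by Poincar\'e duality. It is therefore locally standard and equivariantly formal. Both conclusions fail in every higher dimension.

\begin{theorem}\label{thm:nonformal}
For each $n\geq3$, there are simply connected almost complex torus manifolds of dimension $2n$, with the fixed point data of $\C P^n$, that are neither locally standard nor equivariantly formal. Their total Betti numbers are unbounded.
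\end{theorem}

\begin{proof}
We apply Lemma~\ref{le:spin} to
$$
P=\SS^3\times D^{n-2}\times\T^{n-3}.
$$
Here $K=\SS^1\times\T^{n-3}$ acts with weights $(2,1)$ on $\SS^3\subset\C^2$, and by translation on the last factor. Since $T\SS^3\oplus\R\cong\SS^3\times\C^2$ equivariantly, $TP$ is the sum of an equivariant complex bundle and a trivial bundle of rank $2(n-3)$. So $P$ has an invariant almost complex structure. The orbifold $P/K$ is the product of $D^{n-2}$ with a $2$-sphere with one cone point. Its regular part is contractible, so $G(Y(P))$ is trivial.

For $j\geq1$, let $M_j$ be the sum of $\C P^n$ with $j$ copies of $Y(P)$ along free orbits. As in the proof of Proposition~\ref{prop:free product}, $M_j$ is a simply connected almost complex torus manifold with the fixed point data of $\C P^n$. It has points with stabilizer $\Z/2\Z$, so it is not locally standard.

Let $C\subset\T$ be the circle that rotates the coordinate $w$ in Lemma~\ref{le:spin}. Its fixed set in $Y(P)$ is $\partial P\times\SS^1$, which is non-empty. Hence $M_j^C$ has at least $j$ components with non-zero first Betti number. For any circle action on a closed manifold, the fixed set has the same Euler characteristic as the manifold, and its total rational Betti number is at most that of the manifold \cite[Chapter III]{bredon}. Subtracting the first relation from the second, we obtain
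$$
\dim H^{\mathrm{odd}}(M_j;\Q)\ \geq\ \dim H^{\mathrm{odd}}(M_j^C;\Q)\ \geq\ j .
$$
This proves the remaining statements.
\end{proof}

\begin{remark}
By localization, all the manifolds that we constructed in Theorems~\ref{thm:main} and \ref{thm:nonformal} have the Chern numbers of $\C P^n$. Jang proved that an almost complex torus manifold with $n+1$ fixed points also has the equivariant cohomology of $\C P^n$, provided that it is equivariantly formal \cite{jang-petrie}. Theorem~\ref{thm:nonformal} shows that this hypothesis is not automatic, even for simply connected manifolds. By the theorem of Ishida and Karshon \cite{ishida-karshon}, none of our examples with non-trivial fundamental group or non-zero odd cohomology admits an invariant complex structure.
\end{remark}

\end{document}
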